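# Two-Pass Deterministic Graph Coloring: Space Versus Colors

Claude

*Autonomous unpublished manuscript*

## Abstract

In the streaming graph coloring problem, an algorithm reads the edges of an $n$-vertex graph of maximum degree $\Delta$ and must output a proper coloring with few colors. With randomness, one pass and $\widetilde O(n)$ bits suffice for $\Delta+1$ colors. Assadi, Chen, and Sun (STOC 2022) showed that deterministic algorithms with this memory need $\exp(\Delta^{\Omega(1)})$ colors in one pass, but can achieve $O(\Delta^2)$ colors in two.

No lower bound has been known beyond one pass. In particular, the best coloring obtainable in two passes has remained open (Chechik, Chen, and Zhang, ICALP 2026).

In this paper, we settle the two-pass problem up to polylogarithmic factors for all $\Delta\le n^{1/60}$. We first show that a deterministic two-pass algorithm with $s\ge n$ bits needs $\widetilde\Omega((n\Delta/s)^2)$ colors, even on insertion-only streams of simple graphs. We then give an algorithm that matches this trade-off. Hence the optimal number of colors in $\widetilde O(n)$ space is $\widetilde\Theta(\Delta^2)$, and the optimal space for $2\Delta$ colors is $\widetilde\Theta(n\sqrt\Delta)$. The lower bound builds on the idea of overwriting uninformative inputs, which Woodruff, Zhang, and Zhou used against deterministic algorithms for learning with experts.

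## 1 Introduction

Graph coloring asks for an assignment of colors to vertices in which adjacent vertices receive different colors. In the streaming version, the edges of an $n$-vertex graph of maximum degree $\Delta$ arrive in worst-case order. The algorithm reads them in one or more passes and then outputs a coloring. It is a *semi-streaming* algorithm if it uses $\widetilde O(n)$ bits of memory.

The greedy algorithm uses $\Delta+1$ colors, but needs access to the whole graph. Assadi, Chen, and Khanna [ACK19] achieved the same number of colors with a one-pass semi-streaming algorithm, which samples a short list of colors for each vertex and stores the edges whose endpoints have intersecting lists.

**Determinism.** The randomness in this algorithm cannot be removed. Assadi, Chen, and Sun [ACS22] proved that deterministic one-pass semi-streaming algorithms need $\exp(\Delta^{\Omega(1)})$ colors. Their adversary inspects the memory of the algorithm, finds the pairs that are known not to be edges so far, and draws the next edges from those pairs.

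**Multiple passes.** This attack fails in a second pass, because the algorithm has already seen the edges that are still to come. Indeed, [ACS22] gave deterministic semi-streaming algorithms for $O(\Delta^2)$ colors in two passes and $O(\Delta)$ colors in $O(\log\Delta)$ passes. Later work achieved $\Delta+1$ colors in $O(\log\Delta\log\log\Delta)$ passes [ACGS23] and $O(\Delta)$ colors in $O(\sqrt{\log\Delta})$ passes [CCZ26].

Chechik, Chen, and Zhang [CCZ26] point out that there are no lower bounds against deterministic multi-pass algorithms, and that the best coloring computable in two passes is unknown. Even $\Delta+1$ colors had not been ruled out.

### 1.1 Our Contributions

We determine the trade-off between space and colors for deterministic two-pass algorithms.

**A lower bound for two passes.** The two-pass algorithm of [ACS22] is simple. The first pass counts the monochromatic edges of each of $O(n)$ hash functions into $\Delta$ bins, and selects a function with $O(n)$ such edges. The second pass stores these edges and colors each bin with its own $\Delta+1$ colors.

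This looks wasteful, since the stored graph has constant average degree. We show that the waste is unavoidable.

**Theorem 1.1** (Lower bound for two passes). *Let $\Delta\le n^{1/60}$ and $s\ge n$. Any deterministic two-pass algorithm with $s$ bits of memory that properly colors all simple $n$-vertex graphs of maximum degree at most $\Delta$ must use*
$$\Omega\left(\frac{n^2\Delta^2}{s^2\log^4 n}\right)$$
*colors.*

In particular, a deterministic semi-streaming algorithm needs at least three passes to obtain $\Delta+1$, $O(\Delta)$, or even $\Delta^{1.99}$ colors. Some polynomial restriction on $\Delta$ is necessary, because $n$ colors always suffice. We have not optimized the exponent $1/60$.

**Overview of the proof of Theorem 1.1.** Our starting point is the lower bound of Woodruff, Zhang, and Zhou [WZZ23] for learning with experts. They split the stream among many players and consider a column of the input about which the messages reveal little. Most players are *uninformative* about their bit in this column. Those bits can be overwritten to plant an accurate expert, and the same messages still occur with exponentially small probability. A deterministic algorithm cannot afford to be wrong even on such an event.

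We use overwriting to give the adversary back its adaptivity in the second pass. We split the stream among $T$ early and $T$ late players, where $T=\widetilde\Theta(n\Delta/s)$, so that each player holds somewhat more edges than fit in memory. The proof has three steps.

1. We fix the memory states between players in the first pass. Each player is left with a distribution over inputs that are consistent with these states.
2. We fix the memory state after the early players in the second pass. This state rules out only about a $1/T$ fraction of the early players' pairs. The output must be proper on the remaining ones.
3. We overwrite the late players' inputs to destroy the color classes that are still available on a small random vertex set. No fixed state of the first pass changes.

Each late player contributes one matching, so we can add about $T$ edges per vertex. Aimed at a $1/T$ fraction of the pairs, these edges do the work of $T^2$ edges per vertex, which explains the bound.

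Two obstacles arise. First, once we force an edge into a player's input, all other pairs at its endpoints may become impossible. We therefore force only isolated edges with fresh random endpoints. Second, to keep the graph simple, different players must hold disjoint sets of pairs. We assign pairs to players at random, and use graph containers to transfer the restriction of Step 2 from the early pairs to the late ones.

**A matching algorithm.** With $k$ times more memory, the algorithm of [ACS22] can use $k$ times fewer bins, which gives $O(\Delta^2/k)$ colors. We show that the quadratic saving allowed by Theorem 1.1 is achievable.

**Theorem 1.2** (Two-pass algorithm). *For all $\Delta$ and every integer $k\ge1$, there is a deterministic two-pass algorithm that uses $\widetilde O(nk)$ bits and at most*
$$\left(1+O\left(\frac1{\log n}\right)\right)\Delta+\left(\frac\Delta k\right)^2+1$$
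*colors.*

The algorithm uses exhaustive search. It takes exponential time, but all its computations fit in the stated space.

Together, the theorems show that for $\Delta\le n^{1/60}$, fixed $\varepsilon>0$, and $(1+\varepsilon)\Delta\le C\le\Delta^2/\log^5n$, the deterministic two-pass space complexity of $C$-coloring is
$$\widetilde\Theta\left(\frac{n\Delta}{\sqrt C}\right).$$
For exactly $\Delta+1$ colors we prove only the lower bound. We make no claim about three or more passes.

### 1.2 Related Work

**Coloring in streams.** Randomized one-pass algorithms can use fewer than $\Delta+1$ colors on graphs that admit such colorings [AKM23, FH26]. For adversarially robust algorithms, [CGS22] proved that $\widetilde\Omega(\Delta^2)$ colors are needed in one semi-streaming pass. That bound also relies on choosing future edges freely. The multi-pass lower bound of [BCG20] concerns a different task, in which the number of colors must be close to the degeneracy.

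**Techniques.** The closest earlier work is [ACS22]. Their compression lemma bounds the number of pairs that a short message can certify as absent. Our Lemmas 3.2 and 3.3 are variants that survive a second conditioning, and the rounds in Lemma 3.5 follow their strategy of handing missing pairs to later players.

The proof of Lemma 3.2 is a one-sided version of the density-restoring argument of [GLMWZ16]. Containers go back to [KW82], and were applied to random vertex samples in [BS23]. We take the overwriting strategy from [WZZ23], but none of their lemmas. Our algorithm combines deterministic merge-and-reduce sampling [Mat95, BCEG07] with partitions into parts of low degeneracy, as in [BCG20].

## 2 Preliminaries

**Notations.** Let $L=\lceil\log_2n\rceil$. We assume throughout that $n$ exceeds a sufficiently large absolute constant. Tildes hide factors polynomial in $L$. A *pair* is a two-element subset of $[n]$, and we identify a graph with its set of pairs. For a graph $J$ and a vertex set $Q$, let $J[Q]$ be the set of pairs of $J$ inside $Q$.

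### 2.1 The Streaming Model

The input is a simple graph on $[n]$ with maximum degree at most $\Delta$, where $n$ and $\Delta$ are known. Each edge appears once per pass, and both passes have the same order.

For the lower bound, an algorithm with $s$ bits is any machine with at most $2^s$ states. It makes an arbitrary deterministic transition on each edge and at the end of each pass. Its output is a function of its final state.

### 2.2 Concentration Inequalities

**Lemma 2.1** (See, e.g., [McD98, War16]).

1. *A sum of independent indicators with mean at most $\mu$ exceeds $2\mu$ with probability at most $e^{-\mu/3}$.*
2. *Let $f$ be a function of $N$ independent variables, such that changing one variable changes $f$ by at most $c$. Then $\Pr[|f-\mathbb Ef|\ge x]\le2\exp(-2x^2/(Nc^2))$.*
3. *If in addition each variable is Bernoulli with parameter $\pi$, then*
$$\Pr[f\le\mathbb Ef-x]\le\exp\left(-\frac{x^2}{2\pi Nc^2+2cx/3}\right).$$

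## 3 Lower Bound for Two-Pass Algorithms

In Section 3.1 we show, as a warm-up, how to overwrite the input of a single player. In Section 3.2 we prove Theorem 1.1 from a planting lemma, which we establish in Section 3.3.

### 3.1 Warm-up: Overwriting One Player's Input

**Definition 3.1** (Uninformative distributions). A random graph $G$ is *$p$-uninformative* on a set $O$ of pairs if
$$\Pr[G\cap M=\emptyset]\le e^{-p|M|/2}\qquad\text{for every }M\subseteq O.$$

The property is preserved when $p$ decreases or $O$ shrinks. If independent random graphs are $p$-uninformative on disjoint sets, then their union is $p$-uninformative on the union of these sets.

After a short message, a random graph can be made uninformative on all but a few pairs.

**Lemma 3.2** (Fixing a message). *Let $G$ contain each pair of a set $A$ independently with probability $p\in(0,1]$. Let $\mathcal E$ be an event determined by $G$, with $\Pr[\mathcal E]\ge e^{-x}$. There is a set $Z\subseteq A$ with $|Z|\le2x/p$ such that the event "$\mathcal E$ and $G\cap Z=\emptyset$" has positive probability, and conditioned on it, $G$ is $p$-uninformative on $A\setminus Z$.*

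*Proof.* Choose $Z\subseteq A$ to maximize
$$\Phi(Z)=e^{p|Z|/2}\cdot\Pr[\mathcal E\text{ and }G\cap Z=\emptyset].$$
Then $e^{-x}\le\Phi(\emptyset)\le\Phi(Z)\le e^{p|Z|/2}(1-p)^{|Z|}\le e^{-p|Z|/2}$. This gives positivity and the bound on $|Z|$. For $M\subseteq A\setminus Z$, the inequality $\Phi(Z\cup M)\le\Phi(Z)$ says that the conditional probability of $G\cap M=\emptyset$ is at most $e^{-p|M|/2}$. ∎

After further conditioning, most pairs can still be forced into the graph.

**Lemma 3.3** (Overwriting). *Let $G$ be $p$-uninformative on $O$, and let $\Pr[\mathcal E]\ge e^{-x}$. Then at most $2(x+1)/p$ pairs $e\in O$ satisfy $\Pr[e\in G\mid\mathcal E]<n^{-2}$.*

*Proof.* Let $M$ be the set of these pairs. Since $|M|\le n^2/2$, a union bound gives $\Pr[G\cap M=\emptyset\mid\mathcal E]\ge1/2$. Hence $e^{-x}/2\le e^{-p|M|/2}$. ∎

### 3.2 The Two-Pass Adversary

Fix a correct two-pass algorithm with $s\ge n$ bits that uses at most $C$ colors. Set
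$$d=\left\lceil\frac{800sL}{n}\right\rceil,\qquad T=\left\lfloor\frac{\Delta}{4dL}\right\rfloor.$$
Since $C\ge1$, Theorem 1.1 follows once we show $C>T^2/10^6$. Assume for contradiction that
$$C\le T^2/10^6.\tag{3.1}$$
Then $10^3\le T\le n^{1/60}$ and $C\le n^{1/30}$. We also set
$$p=\frac{dT}{n},\qquad\rho=\frac1{LT}.$$

There are $2T$ players. Players $1,\dots,T$ are *early* and the others are *late*. We first distribute the pairs among them.

**Lemma 3.4** (Assigning pairs to players). *The set of all pairs has a partition $E_1,\dots,E_{2T}$ with the following properties.*

1. *Each $E_j$ has maximum degree at most $n/T$.*
2. *For every $j$, every $Q\subseteq[n]$, and every graph $J$ that is a union of at most $n^{0.07}$ cliques inside $Q$,*
$$\left||J\cap E_j|-\frac{|J|}{2T}\right|\le n^{0.04}|Q|^{3/2}.$$

*Proof.* Assign each pair to an independent uniform player. Property 1 holds with probability $1-o(1)$ by Lemma 2.1(1).

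For property 2, let $|Q|=w\ge2$. Since $|J|\le w^2/2$, Lemma 2.1(2) bounds the failure probability of a fixed triple $(j,Q,J)$ by $2\exp(-4n^{0.08}w)$. There are at most $2T\cdot n^w\cdot2^{wn^{0.07}}$ such triples. The sum over $w$ is $o(1)$. ∎

Fix this partition. A pair in $E_j$ has *label* $j$. A *segment* is a sequence of distinct pairs, which we also regard as a graph.

**Lemma 3.5** (Fixing the first pass). *There are states $\omega_0,\dots,\omega_{2T}$, where $\omega_0$ is the initial state, such that each player $j$ has a set $B_j$ of at most $n/100$ vertices and a distribution $\nu_j$ on segments with the following properties.*

1. *Every segment in the support of $\nu_j$ lies in $E_j$, has maximum degree at most $2dL$, and takes the algorithm from $\omega_{j-1}$ to $\omega_j$.*
2. *The distribution $\nu_j$ is $p$-uninformative on the set $O_j$ of pairs of $E_j$ with no endpoint in $B_j$.*

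*Proof.* Given $\omega_{j-1}$, we build the segment of player $j$ in rounds $i=0,\dots,L-1$. Round $i$ starts with a fixed state and a graph $A_i$ of maximum degree at most $D_i=n/(2^iT)$. Initially $A_0=E_j$.

Sample each pair of $A_i$ with probability $p_i=\min\{1,d/D_i\}\ge p$, and list the sample in lexicographic order. By Lemma 2.1(1), it has maximum degree at most $2d$ with probability at least $1/2$. Hence there is a state such that, with probability at least $2^{-s-1}\ge e^{-s}$, the sample obeys this degree bound and leads to this state.

Apply Lemma 3.2 to this event. We obtain a set $Z_i$ and a distribution on subgraphs of $A_i\setminus Z_i$ that is $p$-uninformative on $A_i\setminus Z_i$. If $p_i<1$, then $|Z_i|\le2sD_i/d$. If $p_i=1$, then the sample is all of $A_i$, so $Z_i=\emptyset$.

At most $4|Z_i|/D_i\le8s/d\le n/(100L)$ vertices have degree more than $D_i/2$ in $Z_i$. Add them to $B_j$, and let $A_{i+1}$ consist of the pairs of $Z_i$ that avoid them.

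In the last round $p_i=1$, so no pair is left over. The sets $A_i\setminus Z_i$ are therefore disjoint and cover $O_j$. Let $\nu_j$ concatenate independent samples from the $L$ rounds. ∎

Choose any segment $G_j$ in the support of each $\nu_j$. The stream $G_1,\dots,G_{2T}$ describes a simple graph of maximum degree at most $2T\cdot2dL\le\Delta$, so it is a valid input. All such streams start the second pass in the same state.

Let $O_{\rm early}$ and $O_{\rm late}$ be the unions of the sets $O_j$ over the early and the late players, respectively. Draw the early segments independently, and call their union $G_{\rm early}$. Consider the most likely state of the algorithm after these segments in the *second* pass. Let $\mathcal E^*$ be the event that this state is reached, so that $\Pr[\mathcal E^*]\ge e^{-s}$. Define
$$H=\{e\in O_{\rm early}:\Pr[e\in G_{\rm early}\mid\mathcal E^*]>0\}.$$
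By Lemma 3.3,
$$|O_{\rm early}\setminus H|\le\frac{4s}{p}\le\frac{\rho n^2}{200}.\tag{3.2}$$

The main step is to choose the late segments against $H$. We postpone its proof to Section 3.3.

**Lemma 3.6** (Planting lemma). *Under (3.1), each late player $j$ has a segment $G_j$ in the support of $\nu_j$ such that $H\cup G_{T+1}\cup\dots\cup G_{2T}$ has no proper $C$-coloring.*

*Proof of Theorem 1.1.* Fix the late segments of Lemma 3.6, and let the early segments range over the outcomes in $\mathcal E^*$. All these streams reach the same state after the early segments in the second pass. They continue identically, so they produce the same output $\chi$.

Every pair of $H$ is an edge of at least one of these streams, and every late edge belongs to all of them. The algorithm is correct on each stream, so $\chi$ is a proper $C$-coloring of $H\cup G_{T+1}\cup\dots\cup G_{2T}$. This contradicts Lemma 3.6, so (3.1) is false. ∎

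### 3.3 Proof of the Planting Lemma

We first find a sparse graph $J$ that covers almost all pairs of every possible color class. Let
$$\delta=\frac1{100C^2}.$$

**Lemma 3.7** (Where to plant). *There are a set $U$ of at least $n/2$ vertices, a graph $J$, and a family $\mathcal K$ of at most $\exp(n^{0.1})$ vertex sets with the following properties.*

1. *Every subset of $U$ that is independent in $H$ lies in a member of $\mathcal K$. Every member of $\mathcal K$ contains at most $\delta n^2$ pairs outside $J$.*
2. *Every $Q\subseteq U$ satisfies $|J[Q]\cap O_{\rm late}|\ge|J[Q]|/4-n^{0.06}|Q|^{3/2}$.*
3. *For each late $j$, every vertex of $U$ has degree at most $2\rho n/T$ in $J\cap E_j$.*

*Proof.* Let $V^*$ be the set of vertices that lie in at most $T/4$ of the sets $B_j$. Since $\sum_j|B_j|\le2Tn/100$, we have $|V^*|\ge0.92n$.

*The family $\mathcal K$.* Let $\eta=\delta\rho/50$. For $\sigma\subseteq V^*$ with $|\sigma|\le1/\eta$, let $A(\sigma)$ be the set of vertices of $V^*$ with no $H$-neighbor in $\sigma$. Let $K(\sigma)$ be the set of vertices of $A(\sigma)$ with at most $\eta n$ $H$-neighbors in $A(\sigma)$. The sets $K(\sigma)$ form $\mathcal K$. Each contains at most $\eta n^2/2$ pairs of $H$, and
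$$\ln|\mathcal K|\le\frac{\ln(n+1)}{\eta}=O(L^2C^2T)\le n^{0.1}.$$

Let $Q\subseteq V^*$ be independent in $H$. Start with $\sigma=\emptyset$. While some vertex of $Q$ has more than $\eta n$ $H$-neighbors in $A(\sigma)$, add it to $\sigma$. Each step removes more than $\eta n$ vertices from $A(\sigma)$, and none of them is in $Q$. The process therefore stops with $|\sigma|\le1/\eta$ and $Q\subseteq K(\sigma)$.

*The graph $J$.* Start with $J=\emptyset$. While some member of $\mathcal K$ contains more than $\delta n^2$ pairs outside $J$, add all its pairs to $J$. This gives property 1 for any $U\subseteq V^*$.

There are at most $1/(2\delta)\le n^{0.07}$ steps, so Lemma 3.4(2) applies to $J$ and to all its induced subgraphs. Moreover, $|J\cap H|\le\eta n^2/(4\delta)=\rho n^2/200$. Together with (3.2), this gives
$$|J\cap O_{\rm early}|\le\rho n^2/100.\tag{3.3}$$

A pair inside $V^*$ avoids $B_j$ for at least $T/2$ early players $j$. Thus every $Q\subseteq V^*$ satisfies
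$$
\begin{aligned}
|J[Q]\cap O_{\rm early}|
&=\sum_{j\le T}\big|J[Q\setminus B_j]\cap E_j\big|\\
&\ge\sum_{j\le T}\left(\frac{|J[Q\setminus B_j]|}{2T}-n^{0.04}|Q|^{3/2}\right)
\ge\frac{|J[Q]|}4-n^{0.06}|Q|^{3/2}.
\end{aligned}\tag{3.4}
$$
The same calculation for the late players gives property 2.

*The set $U$.* By (3.3) and (3.4) with $Q=V^*$,
$$|J|\le4\left(\rho n^2/100+n^{1.56}\right)\le\rho n^2/20.$$
Hence at most $n/10$ vertices have $J$-degree more than $\rho n$.

For a late $j$, let $W_j$ be the set of vertices of $V^*$ that have $J$-degree at most $\rho n$ but violate the bound in property 3. At most $\rho n|W_j|$ pairs of $J$ meet $W_j$, and at least $\rho n|W_j|/T$ of them have label $j$. Apply Lemma 3.4(2) to $J$ and to $J[V^*\setminus W_j]$, and subtract. We obtain
$$\frac{\rho n|W_j|}{T}\le\frac{\rho n|W_j|}{2T}+2n^{1.54}.$$
So $|W_j|\le4LT^2n^{0.54}$, and the sets $W_j$ contain $o(n)$ vertices in total. Let $U$ be $V^*$ without these vertices and without those of $J$-degree more than $\rho n$. ∎

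We now choose the edges to plant. Call the pairs of $P=J[U]\cap O_{\rm late}$ *candidates*, and set
$$t=\lceil n^{1/4}\rceil,\qquad q=\lceil t/C\rceil,\qquad D=\frac{8\rho t}{T},\qquad\pi=\frac1{8D}=\frac{LT^2}{64t}.$$
Note that $q\ge n^{13/60}$ and $D\ge n^{1/5}$. Consider the following experiment.

1. Draw $v_1,\dots,v_t$ independently and uniformly from $U$. Let $S$ be the set of vertices drawn.
2. For each pair of indices $\{a,b\}$, toss an independent coin with heads probability $\pi$. The index pair is *selected* if its coin shows heads and $v_av_b\in P$. It then inherits the label of $v_av_b$.
3. A selected index pair is *isolated* if it shares no index with another selected index pair of the same label. Let $F_j\subseteq O_j$ be the set of pairs $v_av_b$ given by isolated index pairs of label $j$.

We show that the sets $F_j$ destroy all large color classes in $S$, and then that they can be forced into the late segments.

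**Lemma 3.8** (The planted edges hit every large class). *With probability $1-o(1)$, we have $|S|=t$, and every $Q\subseteq S$ of size $q$ that is independent in $H$ contains a pair of some $F_j$.*

*Proof.* We first claim that the vertices $v_1,\dots,v_t$ have the following three properties with probability $1-o(1)$.

- They are distinct. This holds because $t^2=o(|U|)$.
- For each label, each $v_a$ lies in at most $D$ candidates inside $S$. By Lemma 3.7(3), the mean given $v_a$ is at most $D/2$, so Lemma 2.1(1) and a union bound apply.
- For each $K\in\mathcal K$, the set $S\cap K$ contains at most $5\delta t^2\le q^2/20$ pairs outside $J$.

To prove the last property, count the index pairs $\{a,b\}$ for which $v_av_b$ is a pair inside $K$ and outside $J$. By Lemma 3.7(1), the mean is at most $\binom t2\cdot2\delta n^2/|U|^2\le4\delta t^2$. Changing one vertex changes the count by at most $t$. By Lemma 2.1(2), the failure probability is at most $2\exp(-2\delta^2t)=\exp(-\Omega(n^{7/60}))$. This allows a union bound over $\mathcal K$.

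Fix vertices with these properties, and identify indices with vertices. Fix a set $Q\subseteq S$ of size $q$ that is independent in $H$. It lies in a member of $\mathcal K$, so $|J[Q]|\ge\binom q2-q^2/20\ge0.44q^2$. Since $n^{0.06}q^{3/2}=o(q^2)$, Lemma 3.7(2) gives $|P[Q]|\ge q^2/10$. Therefore, by (3.1),
$$\mu:=\pi|P[Q]|\ge\frac{LT^2}{640C}\,q\ge1500Lq.$$

First expose the coins of the candidates inside $Q$. Let $X$ count the selected pairs inside $Q$ that meet no other selected pair of the same label inside $Q$. A candidate meets at most $2D$ others of its label, and $2D\pi=1/4$, so $\mathbb EX\ge3\mu/4$. One coin changes $X$ by at most $2$. By Lemma 2.1(3),
$$\Pr[X\le\mu/2]\le e^{-\mu/134}.$$

Now expose the coins of the candidates with exactly one endpoint in $Q$. Each pair counted by $X$ turns out to be isolated with probability at least $3/4$. These events depend on disjoint sets of coins, because two pairs counted by $X$ are disjoint or have different labels.

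Hence $Q$ contains no isolated pair with probability at most $e^{-\mu/134}+4^{-\mu/2}\le2e^{-11Lq}$. A union bound over the at most $t^q\le e^{Lq}$ choices of $Q$ finishes the proof. ∎

**Lemma 3.9** (The planted edges agree with the first pass). *With probability $1-o(1)$, each $F_j$ is contained in a segment in the support of $\nu_j$.*

*Proof.* Fix a late player $j$ and let $G\sim\nu_j$. Call $F\subseteq O_j$ *plantable* if $\Pr[F\subseteq G]\ge n^{-2|F|}$. The empty set is plantable, and it suffices to show that $F_j$ is.

For a plantable $F$ with $|F|\le t/2$, define
$$\mathrm{Bad}(F)=\{e\in O_j:\Pr[e\in G\mid F\subseteq G]<n^{-2}\}.$$
Adding a pair of $O_j\setminus\mathrm{Bad}(F)$ to such an $F$ keeps it plantable. For all other $F$, let $\mathrm{Bad}(F)=\emptyset$. Lemma 3.3 with $x=tL$ gives $|\mathrm{Bad}(F)|\le4tL/p$ for every $F$.

Add the at most $t/2$ pairs of $F_j$ in the lexicographic order of their indices. If $F_j$ is not plantable, then some isolated index pair $\{a,b\}$ of label $j$ satisfies $v_av_b\in\mathrm{Bad}(F')$, where $F'$ is the set of pairs added before it.

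To bound the probability of this event, fix $\{a,b\}$. Delete the indices $a$ and $b$, and apply Step 3 of the experiment to the remaining indices, with the same vertices and coins. Let $F^{ab}$ be the set of pairs given by the isolated index pairs of label $j$ that precede $\{a,b\}$ in this smaller experiment. Then $F^{ab}$ is independent of $(v_a,v_b)$.

If $\{a,b\}$ is isolated and has label $j$, then no other selected index pair of label $j$ contains $a$ or $b$. The deletion then affects no other index pair of label $j$, so $F'=F^{ab}$. Consequently,
$$\Pr[F_j\text{ is not plantable}]\le\sum_{\{a,b\}}\Pr\big[v_av_b\in\mathrm{Bad}(F^{ab})\big]\le\binom t2\cdot\frac{8tL}{p|U|^2}\le\frac{16t^3L}{pn^2}.$$
The sum over the $T$ late players is at most $16t^3L/(dn)=o(1)$. ∎

*Proof of Lemma 3.6.* Fix an outcome of the experiment that satisfies Lemmas 3.8 and 3.9, and choose segments $G_j\supseteq F_j$. In any proper $C$-coloring of $H$, some $q$ vertices of $S$ share a color. They are independent in $H$, so they contain a pair of some $F_j$. This pair is a monochromatic edge of $G_j$. ∎

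## 4 A Near-Optimal Two-Pass Algorithm

In this section we prove Theorem 1.2. The first pass builds a weighted sample of the edges. From it we select a partition into bins that has few internal edges and in which every bin has low degeneracy. The second pass stores the internal edges.

### 4.1 A Deterministic Sample

We use the following form of merge-and-reduce sampling [Mat95, BCEG07], in which different tests are allowed different errors. For a set $Y$ of pairs, let $e(Y)$ be the number of input edges in $Y$.

**Lemma 4.1** (Deterministic sampling). *Let $\mathcal Y$ be a fixed family of sets of pairs, with numbers $\lambda(Y)\ge1$ such that $\sum_{Y}\exp(-\lambda(Y))\le1$. For any integer $b\ge1$, one deterministic pass over $m$ edges can store $O(bL)$ weighted edges such that, for every $Y\in\mathcal Y$, their total weight $\tilde e(Y)$ in $Y$ satisfies*
$$|\tilde e(Y)-e(Y)|\le\frac{e(Y)}L+O\left(\frac{L^3\lambda(Y)m}{b}\right).$$

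*Proof.* Let $\beta=1/(6L^2)$. We claim that every edge set $A$ has a subset $A'$ with $|A'|\le|A|/2$ such that for all $Y$,
$$\big|2|A'\cap Y|-|A\cap Y|\big|\le\sqrt{2|A\cap Y|(\lambda(Y)+2)}\le\beta|A\cap Y|+\frac{\lambda(Y)+2}{2\beta}.$$
A uniformly random subset has the right size with probability at least $1/2$. By Lemma 2.1(2), it violates the first inequality for some $Y$ with probability at most $2\exp(-2)<1/2$. The second inequality is AM–GM. This proves the claim.

Keep buffers $0,1,2,\dots$, where edges in buffer $i$ have weight $2^i$. New edges enter buffer $0$. Whenever a buffer holds a set $A$ of at least $b$ edges, find $A'$ by exhaustive search, move it to the next buffer, and discard the rest. A buffer never holds more than $2b$ edges. At most $m/2^i$ edges ever enter buffer $i$, so at most $3L$ buffers are used, and buffer $i$ is halved at most $m/(2^ib)$ times.

Fix $Y$, and let $y_i$ be the total weight of the edges of $Y$ that ever enter buffer $i$. The halvings of buffer $i$ change the stored weight in $Y$ by at most $\beta y_i+\xi$ in total, where $\xi=O(\lambda(Y)m/(\beta b))$. Likewise $y_{i+1}\le(1+\beta)y_i+\xi$, so $y_i\le2(e(Y)+i\xi)$. Summing over the buffers bounds the error by $6L\beta\,e(Y)+O(L\xi)$. ∎

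### 4.2 The Coloring Algorithm

If $\Delta<kL^3$, we store the graph and color it with $\Delta+1$ colors. Otherwise, let $R$ be the largest power of two that is at most $\Delta/(kL^3)$, and let $\mu=\Delta/R$. Then $kL^3\le\mu<2kL^3$.

Let $r=2L^2$. Polynomials of degree at most $r$ over $\mathbb F_{2^L}$, with values truncated to $\log_2R$ bits, give an $(r+1)$-wise independent family $\mathcal G$ of functions $g:[n]\to[R]$. Its size is at most $2^{3L^3}$. We call the sets $g^{-1}(i)$ *bins*.

The family $\mathcal Y$ has two kinds of members:

- for each $g\in\mathcal G$, the set $Y_g$ of pairs inside bins of $g$, with $\lambda=3L^3+1$;
- for each nonempty $B\subseteq[n]$, the set $Y_B$ of pairs inside $B$, with $\lambda=2L|B|$.

Each kind contributes at most $1/2$ to $\sum_Y\exp(-\lambda(Y))$.

> **Algorithm 1** (Deterministic two-pass coloring)
>
> **Input:** A stream of edges with maximum degree at most $\Delta$, and a parameter $k$.
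>
> **Output:** A proper coloring.
>
> 1. In the first pass, apply Lemma 4.1 to $\mathcal Y$ with $b=nkL^7$.
> 2. Find $g\in\mathcal G$ such that $\tilde e(Y_g)\le n\mu$, and such that every nonempty subset $B$ of a bin satisfies $2\tilde e(Y_B)\le\big((1+5/L)\mu+2\Delta/k\big)|B|$.
> 3. In the second pass, store the edges in $Y_g$.
> 4. Color each bin greedily in a degeneracy order, using a separate palette for each bin.

*Proof of Theorem 1.2.* Since $m\le n\Delta$, Lemma 4.1 gives
$$|\tilde e(Y_g)-e(Y_g)|\le\frac{e(Y_g)}L+n,\qquad|\tilde e(Y_B)-e(Y_B)|\le\frac{e(Y_B)}L+\frac{\Delta|B|}k.\tag{4.1}$$

We first show that Step 2 succeeds. For a uniform $g\in\mathcal G$, let $X_v$ be the number of neighbors of $v$ in its own bin. By $(r+1)$-wise independence,
$$\mathbb E[X_v(X_v-1)\cdots(X_v-r+1)]\le\mu^r.$$
Markov's inequality gives
$$\Pr[X_v\ge(1+1/L)\mu+r]\le(1+1/L)^{-r}\le n^{-2}.$$
As $r\le2\mu/L$, some $g$ has $X_v\le(1+3/L)\mu$ for all $v$. By (4.1), this $g$ passes both tests in Step 2.

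Now let $g$ be any function that passes the tests. By (4.1), $e(Y_g)=O(n\mu)=\widetilde O(nk)$, so the second pass fits in memory.

Also by (4.1), every subset of a bin induces a graph of average degree at most $(1+7/L)\mu+5\Delta/k$. This bounds the degeneracy of each bin. The number of colors is therefore at most
$$R\left(\left(1+\frac7L\right)\mu+\frac{5\Delta}k+1\right)\le\left(1+\frac8L\right)\Delta+\left(\frac\Delta k\right)^2.$$

Finally, the buffers take $\widetilde O(nk)$ bits. The exhaustive searches range over subsets of a buffer, vertex sets, and hash functions, each of which can be enumerated in $\widetilde O(nk)$ bits. ∎
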